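\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\xto}{\xrightarrow}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title{Formality of real projective groups by localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\'al and Quick that the mod $2$ cohomology algebra of a real projective group is intrinsically formal. After one class of degree one is inverted, the obstruction groups are computed by a free resolution of length one.
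\end{abstract}

\maketitle

\section{Introduction}

An \emph{embedding problem} for a profinite group $G$ consists of a surjection of finite groups $\alpha\colon \widetilde H\to H$ and a continuous homomorphism $\phi\colon G\to H$. To \emph{solve} it is to find a continuous homomorphism $\widetilde\phi\colon G\to\widetilde H$ with $\alpha\widetilde\phi=\phi$. The problem is \emph{real} if, whenever $\sigma\in G$ is an involution (an element of order two) outside the kernel of $\phi$, the element $\phi(\sigma)$ lifts to an involution of $\widetilde H$.

\begin{defn}[Haran--Jarden \cite{HJ}]\label{def:rp}
The group $G$ is \emph{real projective} if all its real embedding problems can be solved and some open subgroup of $G$ contains no involution.
\end{defn}

\begin{defn}
A differential graded algebra (dg-algebra) $C$ over a field is \emph{formal} if there are quasi-isomorphisms of dg-algebras $C\leftarrow T\to H^*(C)$, the differential of $H^*(C)$ being zero. A graded algebra $A$ is \emph{intrinsically formal} if all dg-algebras with cohomology algebra isomorphic to $A$ are formal.
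\end{defn}

Our purpose is to give a simple proof of the main result of \cite{PQ}:

\begin{thm}[P\'al--Quick]\label{thm:main}
For every real projective profinite group $G$, the algebra $H^*(G,\F_2)$ is intrinsically formal. Hence the dg-algebra $C^*(G,\F_2)$ of continuous cochains is formal.
\end{thm}

As in \cite{PQ}, we use Kadeishvili's criterion, which reduces the theorem to the vanishing of the Hochschild cohomology groups $\HH^{n,2-n}(A,A)$ for $A=H^*(G,\F_2)$ and $n\ge 3$. P\'al and Quick obtain this vanishing in three stages. They use Scheiderer's real \'etale cohomology \cite{Sch} to describe $A$ in terms of a Boolean ring and a vector space. For finite Boolean subrings they then construct coboundaries in the Koszul complex by a combinatorial analysis. Finally they reach infinite Boolean rings by transfinite induction, using an extension theorem for cocycles and a spectral sequence of derived limits.

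We replace the second and third stages by the following statement. Its proof takes about a page and makes no distinction between finite and infinite dimension.

\begin{thm}\label{thm:HH}
Let $A=\bigoplus_{j\ge0}A_j$ be a commutative graded $\F_2$-algebra with $A_0=\F_2$. Suppose that there is a $t\in A_1$ such that
\begin{enumerate}
\item[$(i)$] $a^2=ta$ for all $a\in A_1$;
\item[$(ii)$] multiplication by $t$ from $A_j$ to $A_{j+1}$ is surjective for $j=1$ and bijective for $j\ge2$.
\end{enumerate}
Then $\HH^{n,m}(A,A)=0$ whenever $n\ge2$ and $n+m\ge2$.
\end{thm}

The idea is as follows. By $(ii)$, in this range we may replace the coefficients $A$ by $A[t^{-1}]$. By $(i)$, the latter is a Laurent polynomial ring $B[t^{\pm1}]$ over a Boolean ring $B$. Then $B[u^{\pm1},v^{\pm1}]$ is a localisation of $A\otimes A$, and over this ring the diagonal is cut out by the single non-zero-divisor $u+v$. So there is no cohomology above degree one.

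The first stage can be dispensed with as well, since $(i)$ and $(ii)$ follow from Definition \ref{def:rp} and Shapiro's lemma. Thus Kadeishvili's criterion is the only result beyond textbook homological algebra on which our proof of Theorem \ref{thm:main} depends.

The interest of Theorem \ref{thm:main} comes from the question of Hopkins and Wickelgren \cite{HW} whether the mod $2$ cochain algebras of absolute Galois groups are formal. This fails in general, see \cite{MS}, but Theorem \ref{thm:main} gives a positive answer for fields of virtual cohomological dimension at most one. We refer to \cite{PQ} for this application and for the consequences for Massey products, and to \cite{PQ2, PQ3} for subsequent work on pro-$p$ groups. The proof in \cite{PQ} is the only earlier proof of Theorem \ref{thm:main} known to us.

The ingredients below are classical, and our contribution is the way in which they are combined. That a real projective group has a subgroup of index at most two and cohomological dimension at most one is known from work of Haran--Jarden \cite{HJ} and Haran \cite[Proposition 2.2]{Ha}. Properties $(i)$ and $(ii)$ of $H^*(G,\F_2)$ also follow from Scheiderer's results, as used in \cite{PQ}. Inverting the class of $-1$ in Galois cohomology is a standard device of real algebra, see \cite{Sch}. The compatibility of Hochschild theory with localisation is standard too, see \cite[\S 9.1]{We}, and our resolution is the usual one for a polynomial ring in one variable.

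\subsection*{Contents}
Section \ref{sec:groups} establishes $(i)$ and $(ii)$ for real projective groups. Section \ref{sec:HH} fixes notation and states Kadeishvili's criterion. Theorem \ref{thm:HH} is proved in Section \ref{sec:vanishing}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Appendix \ref{app}, which is not needed for formality, recovers the remaining bidegrees of the vanishing theorem of \cite{PQ}.

\section{A periodicity class in the cohomology of a real projective group}\label{sec:groups}

In this section $G$ is a real projective group, modules are discrete, and $H^n(G)$ stands for $H^n(G,\F_2)$. We use the classification of group extensions by $H^2$, and Shapiro's lemma $H^n(\Gamma,\Coind_\Delta^\Gamma M)\cong H^n(\Delta,M)$ for an open subgroup $\Delta$ of a profinite group $\Gamma$. Recall that this isomorphism factors through restriction to $\Delta$ \cite[I, \S2.5]{Se}.

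\begin{lemma}\label{lem:local}
Let $M$ be a finite $G$-module. If $c\in H^2(G,M)$ restricts to zero on every subgroup of order two, then $c=0$.
\end{lemma}
\begin{proof}
Choose an open normal subgroup $N$ without involutions, so small that it acts trivially on $M$ and that $c$ is inflated from a class $\bar c\in H^2(H,M)$, where $H=G/N$. Let $\widetilde H\to H$ be the extension with class $\bar c$, and let $\phi\colon G\to H$ be the projection. For an involution $\sigma\in G$, the map $\langle\sigma\rangle\to\langle\phi(\sigma)\rangle$ is an isomorphism. So $\bar c$ vanishes on $\langle\phi(\sigma)\rangle$, which means that $\phi(\sigma)$ lifts to an involution of $\widetilde H$. The embedding problem is therefore real. A solution splits the pull-back of the extension to $G$, and the class of this pull-back is $c$.
\end{proof}

\begin{lemma}\label{lem:t}
There is a continuous homomorphism $t\colon G\to\F_2$ with $t(\sigma)=1$ for every involution $\sigma\in G$.
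\end{lemma}
\begin{proof}
Let $\phi\colon G\to H$ be a finite quotient whose kernel is open and has no involutions, and put $E=H\times\F_2$. For each involution $h\in H$ let $M_h=\F_2[E/\langle(h,0)\rangle]$, and let $c_h$ be the non-zero element of
\[
H^2(E,M_h)\cong H^2(\langle(h,0)\rangle,\F_2)=\F_2 .
\]
Let $\widetilde H$ be the extension of $E$ by $M=\bigoplus_h M_h$ with class $(c_h)_h$.

Fix an involution $h\in H$. Since $c_h$ has non-zero restriction to $\langle(h,0)\rangle$, the element $(h,0)$ does not lift to an involution of $\widetilde H$. On the other hand $(h,1)$ is not conjugate to any $(h',0)$, so it permutes the natural basis of $M$ without fixed points. Hence $H^2(\langle(h,1)\rangle,M)=0$, and $(h,1)$ does lift to an involution.

It follows that $\phi$ and $\widetilde H\to E\to H$ form a real embedding problem. Let $\widetilde\phi$ be a solution, and write $(\phi,t)$ for its composite with $\widetilde H\to E$. If $\sigma\in G$ is an involution, then so is $\phi(\sigma)$, and $\widetilde\phi(\sigma)$ is an involution lifting $(\phi(\sigma),t(\sigma))$. This forces $t(\sigma)=1$.
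\end{proof}

\begin{prop}\label{prop:t}
The algebra $H^*(G)$ and the class $t\in H^1(G)$ of Lemma \ref{lem:t} satisfy conditions $(i)$ and $(ii)$ of Theorem \ref{thm:HH}.
\end{prop}
\begin{proof}
Let $a\in H^1(G)$. On any subgroup of order two, one of $a$ and $a+t$ vanishes. So $a(a+t)=0$ by Lemma \ref{lem:local}, which is $(i)$.

Let $U=\ker t$, and let $M$ be a finite $U$-module. For an involution $\sigma\in G$ we have $G=U\rtimes\langle\sigma\rangle$, so the restriction of $\Coind_U^GM$ to $\langle\sigma\rangle$ is coinduced from the trivial group and has no $H^2$. Lemma \ref{lem:local} now gives $H^2(U,M)\cong H^2(G,\Coind_U^GM)=0$. As $M$ was arbitrary, $U$ has cohomological dimension at most one \cite[I, \S3.1]{Se}, and so $H^j(U)=0$ for $j\ge2$.

If $t=0$, then $U=G$ and $(ii)$ is clear. Otherwise $0\to\F_2\to\F_2[G/U]\to\F_2\to0$ is an extension of $G$-modules with class $t$. Its long exact sequence reads
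\begin{equation}\label{eq:gysin}
H^j(U)\to H^j(G)\xto{\ t\ }H^{j+1}(G)\to H^{j+1}(U),
\end{equation}
and $(ii)$ follows.
\end{proof}

\section{Graded Hochschild cohomology and Kadeishvili's criterion}\label{sec:HH}

Unadorned tensor products are taken over $\F_2$. Let $A=\bigoplus_{j\ge0}A_j$ be a graded $\F_2$-algebra with $A_0=\F_2$, let $A_+=\bigoplus_{j\ge1}A_j$, and let $M$ be a $\mathbb Z$-graded $A$-bimodule.

\begin{defn}
The \emph{normalised Hochschild complex} has terms $C^n(A,M)=\Hom_{\F_2}(A_+^{\otimes n},M)$ and differential
\begin{align*}
(\partial f)(a_0,\dots,a_n)={}&a_0f(a_1,\dots,a_n)+\sum_{i=1}^{n}f(a_0,\dots,a_{i-1}a_i,\dots,a_n)\\
&+f(a_0,\dots,a_{n-1})a_n .
\end{align*}
The maps which raise degrees by exactly $m$ form a subcomplex $C^{*,m}(A,M)$. Its $n$th cohomology group is denoted by $\HH^{n,m}(A,M)$.
\end{defn}

\begin{rem}\label{rem:basic}
We shall use two observations.
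\begin{enumerate}
\item[$(a)$] By the normalised bar resolution, $C^*(A,M)$ computes the ordinary ungraded groups $\Ext^*_{A\otimes A^{\mathrm{op}}}(A,M)$. Taking the degree $m$ component of a cochain commutes with $\partial$. Hence $\HH^{n,m}(A,M)$ is a direct summand of $\Ext^n_{A\otimes A^{\mathrm{op}}}(A,M)$.
\item[$(b)$] Since $A_+^{\otimes n}$ lies in degrees $\ge n$, the values of a cochain in $C^{n,m}(A,M)$ lie in degrees $\ge n+m$.
\end{enumerate}
\end{rem}

The next result goes back to \cite{Ka}. A proof is given in \cite[Theorem 4.7]{ST}.

\begin{thm}[Kadeishvili]\label{thm:Kad}
If $\HH^{n,2-n}(A,A)=0$ for all $n\ge3$, then $A$ is intrinsically formal. \qed
\end{thm}

\section{Vanishing of Hochschild cohomology by localisation}\label{sec:vanishing}

In this section $A$ and $t$ are as in Theorem \ref{thm:HH}.

\begin{notn}
Let $L=A[t^{-1}]$, let $\lambda\colon A\to L$ be the canonical map, and let $B=L_0$. Since $t$ is a unit of degree one in the graded ring $L$, we have $L=B[t^{\pm1}]$. We allow $B$ and $L$ to be the zero ring.
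\end{notn}

\begin{lemma}\label{lem:L}
The map $\lambda\colon A_j\to L_j$ is surjective for $j=1$ and bijective for $j\ge2$. The ring $B$ is Boolean, that is, $b^2=b$ for all $b\in B$.
\end{lemma}
\begin{proof}
The space $L_j$ is the direct limit of $A_j\xto{t}A_{j+1}\xto{t}\cdots$, so the first claim follows from $(ii)$. In particular every $b\in B$ has the form $a/t$ with $a\in A_1$, and then $b^2=a^2/t^2=b$ by $(i)$.
\end{proof}

\begin{prop}\label{prop:ext}
We have $\Ext^n_{A\otimes A}(A,L)=0$ for all $n\ge2$.
\end{prop}
\begin{proof}
Put $R=A\otimes A$, $u=t\otimes1$ and $v=1\otimes t$. Consider the ring homomorphisms
\[
R\longrightarrow L\otimes L=(B\otimes B)[u^{\pm1},v^{\pm1}]\longrightarrow Q:=B[u^{\pm1},v^{\pm1}],
\]
where the second is induced by the multiplication $\mu\colon B\otimes B\to B$. The first map is the localisation at $u$ and $v$. The second is the localisation at $S=\mu^{-1}(1)$. Indeed, $B\otimes B$ is Boolean, because it is spanned by idempotents and squaring is additive. So every $e\in\ker\mu$ is annihilated by $1+e\in S$, and the surjection $S^{-1}(B\otimes B)\to B$ is an isomorphism. Therefore $Q$ is flat over $R$.

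The ring $R$ acts on $L$ through the $B$-algebra map $Q\to L$ which sends both $u$ and $v$ to $t$. By flatness, $Q\otimes_R-$ takes a projective resolution of $A$ to a projective resolution of $Q\otimes_RA$, and hence
\[
\Ext^n_R(A,L)\cong\Ext^n_Q(Q\otimes_RA,L).
\]

Now $A$ is the quotient of $R$ by the ideal generated by the elements $a\otimes1+1\otimes a$ with $a$ homogeneous. If $a\in A_j$ and $\lambda(a)=bt^j$, the image of this element in $Q$ is $b(u^j+v^j)$. This is a multiple of $u+v$, and it equals $u+v$ for $a=t$. Thus $Q\otimes_RA=Q/(u+v)$. Looking at the highest power of $u$ shows that multiplication by $u+v$ is injective on $Q$. So
\[
0\to Q\xto{\,u+v\,}Q\to Q\otimes_RA\to0
\]
is a free resolution of length one, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HH}]
Let $n\ge2$ and $n+m\ge2$, and let $f\in C^{n,m}(A,A)$ be a cocycle. By Proposition \ref{prop:ext} and Remark \ref{rem:basic}$(a)$, we have $\lambda f=\partial g$ for some $g\in C^{n-1,m}(A,L)$. By Remark \ref{rem:basic}$(b)$ the values of $g$ lie in degrees $\ge1$, where $\lambda$ is surjective by Lemma \ref{lem:L}. So $g=\lambda\widetilde g$ for some $\widetilde g\in C^{n-1,m}(A,A)$. The cochain $f-\partial\widetilde g$ is then killed by $\lambda$. Its values lie in degrees $\ge2$, where $\lambda$ is injective. Hence $f=\partial\widetilde g$.
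\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebra $A=H^*(G,\F_2)$ is commutative with $A_0=\F_2$. By Proposition \ref{prop:t} it satisfies the hypotheses of Theorem \ref{thm:HH}. Taking $m=2-n$ there, we get $\HH^{n,2-n}(A,A)=0$ for all $n\ge3$. By Theorem \ref{thm:Kad}, $A$ is intrinsically formal. In particular $C^*(G,\F_2)$, whose cohomology algebra is $A$, is formal.
\end{proof}

\begin{rem}
For the application to fields, Lemmas \ref{lem:local} and \ref{lem:t} are unnecessary. Let $F$ be a field of characteristic different from two such that $F(\sqrt{-1})$ has cohomological $2$-dimension at most one, and let $t=(-1)\in H^1(F,\F_2)$. Then $(i)$ is the familiar identity $(x)\cup(x)=(-1)\cup(x)$ for $x\in F^\times$, and $(ii)$ follows from \eqref{eq:gysin}, or is trivial if $t=0$. So $H^*(F,\F_2)$ is intrinsically formal.
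\end{rem}

\appendix

\section{The remaining bidegrees}\label{app}

For a Boolean ring $B$ and an $\F_2$-vector space $V$, let $B_*\sqcap V_*$ be the graded algebra with $\F_2$ in degree zero, $B\oplus V$ in degree one and $B$ in each higher degree. In positive degrees the product is that of $B$, and $V$ multiplies to zero. The vanishing theorem \cite[Theorem 1.5]{PQ} for these algebras also covers the bidegrees with $n+m\le0$, which play no role in formality. For completeness we derive the whole statement. The argument for these additional bidegrees is essentially that of \cite[Sections 6 and 7]{PQ}.

\begin{thm}[P\'al--Quick]
Let $A=B_*\sqcap V_*$ with $|B|\ge8$. Then $\HH^{n,m}(A,A)=0$ whenever $n\ge0$, $m<0$ and $n+m\ne1$.
\end{thm}
\begin{proof}
If $n+m\ge2$, then $n\ge3$, and Theorem \ref{thm:HH} applies with $t=(1,0)\in B\oplus V$. So assume that $n+m\le0$.

The algebra $A$ is the directed union of the subalgebras $A'=B'_*\sqcap V'_*$ with $B'$ and $V'$ finite and $|B'|\ge8$. As an associative algebra, $A'$ is generated by the atoms of $B'$ and a basis of $V'$, with relations all words of length two other than the squares of atoms. Being a quadratic monomial algebra, it is Koszul \cite[Chapter 2, \S4]{PP}.

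Let $K_n\subseteq A_1^{\otimes n}$ consist of the tensors killed by each multiplication of two adjacent factors, and define $K'_n$ likewise for $A'$. By Koszulity, $A'\otimes K'_*\otimes A'$ is a free bimodule resolution of $A'$ \cite[Proposition 3.1]{VdB}. Exactness passes to directed unions, so $A\otimes K_*\otimes A$ resolves $A$. Hence $\HH^{*,m}(A,A)$ is the cohomology of the complex with terms $\Hom_{\F_2}(K_n,A_{n+m})$ and differential
\[
(\partial f)(x_1,\dots,x_{n+1})=x_1f(x_2,\dots,x_{n+1})+f(x_1,\dots,x_n)x_{n+1}.
\]

The terms with $n+m<0$ are zero. Let $n=-m\ge1$, and let $f\colon K_n\to\F_2$ be a cocycle. The space $K_n$ is spanned by tensors $x_1\otimes\dots\otimes x_n$ in which the $x_i$ are generators of one $A'$ and all products $x_ix_{i+1}$ vanish. Given such a tensor, choose an atom $y$ of $B'$ different from $x_1$ and $x_n$, which is possible as $B'$ has at least three atoms. Then $x_1\otimes\dots\otimes x_n\otimes y\in K_{n+1}$, and so
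\[
x_1f(x_2,\dots,x_n,y)+f(x_1,\dots,x_n)\,y=0 .
\]
Since $x_1$ and $y$ are linearly independent, $f(x_1,\dots,x_n)=0$. Thus $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ha} D.~Haran, \emph{On the cohomological dimension of Artin--Schreier structures}, J. Algebra \textbf{156} (1993), 219--236.

\bibitem{HJ} D.~Haran and M.~Jarden, \emph{The absolute Galois group of a pseudo real closed field}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 449--489.

\bibitem{HW} M.~J.~Hopkins and K.~G.~Wickelgren, \emph{Splitting varieties for triple Massey products}, J. Pure Appl. Algebra \textbf{219} (2015), 1304--1319.

\bibitem{Ka} T.~V.~Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 19--27.

\bibitem{MS} A.~Merkurjev and F.~Scavia, \emph{Non-formality of Galois cohomology modulo all primes}, arXiv:2309.17004.

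\bibitem{PQ} A.~P\'al and G.~Quick, \emph{Real projective groups are formal}, arXiv:2206.14645.

\bibitem{PQ2} A.~P\'al and G.~Quick, \emph{Quasi-Boolean groups}, arXiv:2502.07681.

\bibitem{PQ3} A.~P\'al and G.~Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Sch} C.~Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{VdB} M.~Van den Bergh, \emph{Noncommutative homology of some three-dimensional quantum spaces}, $K$-Theory \textbf{8} (1994), 213--230.

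\bibitem{We} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
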